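\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lom}{\Lc_{\omega_1\omega}}
\newcommand{\frk}{\mathfrak}
\newcommand{\M}{\frk{M}}
\newcommand{\N}{\frk{N}}
\newcommand{\Pf}{\frk{P}}
\newcommand{\X}{\frk{X}}
\newcommand{\Z}{\frk{Z}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\IU}{\mathrm{IU}}
\newcommand{\RU}{\mathrm{RU}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\ha}{\hat{a}}
\newcommand{\rest}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
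\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Scott Sentences for Regular Distortion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson \cite{Han} constructed Scott sentences for approximate isomorphism with respect to distortion systems that are functional or uniformly uniformly continuous. We construct them for all regular distortion systems, and in fact under a weaker local hypothesis, with a Nadel-type bound on their quantifier rank. A new back-and-forth hierarchy is needed, since we show that for some regular system no weak modulus suffices. The hypothesis cannot be dropped: for an irregular system, the class of structures at distance $0$ from a fixed one can be $\mathbf{\Pi}^1_2$-hard. We also show that almost approximate isomorphism can have complete analytic classes and can fail to be transitive. This answers the three questions posed in \cite{Han}.
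\end{abstract}

\maketitle

\section*{Introduction}

Non-isomorphic metric structures can be at distance $0$ for the Gromov-Hausdorff, Kadets, Lipschitz, or Banach-Mazur distance. Each of these distances therefore poses its own version of Scott's isomorphism theorem. Given a separable structure $\M$, is there an infinitary sentence whose separable models are exactly the structures at distance $0$ from $\M$?

In \cite{MSA}, Ben Yaacov, Doucha, Nies, and Tsankov develop a Scott analysis governed by a \emph{weak modulus} $\Omega$, and obtain such sentences for isomorphism and for the Gromov-Hausdorff and Kadets distances. In \cite{CDK}, C\'uth, Doucha, and Kurka use games to show that the distance-zero classes of further distances are Borel, whereas balls need not be. In \cite{HP}, Hirvonen and Puljuj\"arvi build Scott sentences separately for distances given by bijections and for distances given by correspondences. More recently, Aubone, Due\~nez, and Iovino \cite{ADI} proved a Scott theorem for real-valued structures without a metric, up to uniform approximation of atomic formulas.

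In \cite{Han}, Hanson unifies the usual distances by attaching a distance $\rho_\Delta$ to each \emph{distortion system} $\Delta$. He obtains Scott sentences in two cases \cite[Thm.~3.8]{Han}. The first is that of \emph{uniformly uniformly continuous} (u.u.c.)\ systems, whose formulas share a modulus of continuity. The second is that of \emph{functional} systems, which are essentially the perturbation systems of \cite{OnPert}. Both are special cases of \emph{regular} systems, those for which a relation of small distortion between dense subsets extends to the whole structures at almost no cost. He asks whether his theorem holds for all regular systems with a suitable $\Omega$, whether distance-zero classes are Borel for irregular systems, and whether \emph{almost} approximate isomorphism is transitive \cite[Questions~3.9, 3.10, and~5.7]{Han}.

Our main result, Theorem~\ref{thm:main}, is that every separable model $\M$ has a Scott sentence with respect to every regular distortion system. Only a weak form of regularity at $\M$ is needed. The sentence is explicit and has quantifier rank at most $\omega_1^x+\omega$, where $x$ is a real coding $\M$ and the system. This parallels the bound of Nadel \cite{Nad} for countable structures and that of Chan and Chen \cite{CC} for the Scott rank of \cite{MSA}. Hanson's sentences are $1$-Lipschitz with respect to $\rho_\Delta$, and in Theorem~\ref{thm:Lip} we obtain sentences with this property for all regular systems as well.

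The last two sections show what cannot be improved. In Theorem~\ref{thm:no-modulus} we give a regular system and two structures at positive distance that agree on Hanson's fragment $\Lom^{\Delta,\Omega}$ for every $\Omega$. So his first question, taken literally, has a negative answer, and one has to leave these fragments. In Theorem~\ref{thm:irreg} we show that an irregular system may have no Scott sentences of any kind, and we answer the other two questions negatively.

The difficulty in the regular case is that an element may need an exact partner lying outside any given countable dense set, and the existence of such a partner is a $\mathbf{\Sigma}^1_1$ condition. We let the second player revise earlier moves at an exponentially growing price, so that the moves converge to exact partners. (Improving one's moves in the course of a game is also the idea behind the function games of \cite{HP}.) The resulting hierarchy does not come with a triangle inequality, which is what bounds the ranks in \cite{MSA} and \cite{Han}. We replace it with $\Sigma^1_1$-boundedness.

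We follow \cite{MTFMS} for continuous logic and \cite{Kec} for descriptive set theory. Results of \cite{Han} are numbered as in the arXiv version.

\begin{nota}\hfill
\begin{itemize}
\item $\Lc$ is a countable, one-sorted, relational language with metric bounded by $1$, and $T$ is an $\Lc$-theory. Structures are complete and non-empty. Tuples carry the max metric.
\item As in \cite{Han}, we write $x\uparrow y=\max(x,y)$ and $x\downarrow y=\min(x,y)$, and first-order formulas are closed under uniform limits.
\item $\Lom$ is the logic of \cite{MSA}, which allows countable suprema and infima of formulas with a common bound and modulus of continuity. First-order formulas are $\Lom$-formulas of quantifier rank at most $\omega$.\footnote{If $\varphi$ has modulus $\mu$ and $\psi_j$ is finitary and within $2^{-j}$ of $\varphi$, then $\varphi(\bar x)=\sup_j\inf_{\bar y}[\psi_j(\bar y)-2^{-j}+\mu(d(\bar x,\bar y))]$.}
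\item A sequence is \emph{tail-dense} if each of its final segments is dense. A \emph{code} for a separable structure lists the values of the metric and the predicates along a tail-dense sequence, as in \cite[Sec.~4]{MSA}. We write $\Mod(T)$ for the standard Borel space of codes for models of $T$, and we identify a code with the structure and sequence it describes.
\end{itemize}
\end{nota}

\section{Approximate Isomorphism and Regularity}

We begin with the definitions from \cite[Sec.~1]{Han}.

\begin{defn}
Let $\Delta$ be a set of first-order formulas, let $\M,\N\models T$, and let $R\subseteq\M\times\N$. We write $(\bar a,\bar b)\in R$ if $(a_i,b_i)\in R$ for all $i$.
\begin{enumerate}
\item $R$ is a \emph{correlation} if its domain is $\M$ and its range is $\N$. It is an \emph{almost correlation} if its domain and range are dense.
\item $\dis_\Delta(R)=\sup\{|\varphi^\M(\bar a)-\varphi^\N(\bar b)|:\varphi\in\Delta,\ (\bar a,\bar b)\in R\}$.
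\item $\rho_\Delta(\M,\bar a;\N,\bar b)$ is the infimum of $\dis_\Delta(R)$ over correlations $R$ with $(\bar a,\bar b)\in R$, and $a_\Delta(\M,\bar a;\N,\bar b)$ is the same infimum over almost correlations. Empty tuples are omitted.
\item $\Delta$ is a \emph{distortion system} for $T$ if it separates the types of $T$ and is closed under renaming variables, quantification, $1$-Lipschitz connectives, equivalence modulo $T$, and uniform limits.
\item A distortion system is \emph{regular}, with constant $\e_0\in(0,1]$, if for every almost correlation $R$ between models of $T$ with $\dis_\Delta(R)<\e_0$ and every $\delta>0$ there is a correlation $S\supseteq R$ with $\dis_\Delta(S)\le\dis_\Delta(R)+\delta$.
\end{enumerate}
\end{defn}

Distortion is subadditive under composition and is unchanged by passing to the closure of a relation. In particular $\rho_\Delta$ is a pseudo-metric.

\begin{fact}[{\cite[Props.~1.3, 1.5, and~1.9, Lem.~1.12]{Han}}]\label{fact:basic}\hfill
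\begin{enumerate}
\item For every distortion system $\Delta$ there are formulas $\varphi_k$, $k<\omega$, each with finitely many free variables, such that $\dis_\Delta=\dis_{\{\varphi_k:k<\omega\}}$.
\item For every distortion system $\Delta$ and $\eta>0$ there is a $\gamma>0$ such that $|d(a,a')-d(b,b')|<\eta$ whenever $(a,b)$ and $(a',b')$ belong to a correlation of distortion less than $\gamma$.
\item If a set $\Delta_0$ of formulas determines quantifier-free types, then it generates a distortion system $\Delta$, and $\dis_\Delta(R)=\dis_{\Delta_0}(R)$ for every almost correlation $R$.
\end{enumerate}
\end{fact}

Until the end of Section~\ref{sec:Scott} we fix a distortion system $\Delta$ for $T$ and formulas $\varphi_k$ as in (i). All structures are models of $T$.

\begin{defn}
Let $\M$ be separable. We say that $\Delta$ is \emph{regular at $\M$} if for every $n<\omega$ and $\e>0$ there is a $\delta>0$ such that for all separable $\N$ and all $\bar a\in\M^n$ and $\bar b\in\N^n$,
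\[
a_\Delta(\M,\bar a;\N,\bar b)<\delta\quad\Longrightarrow\quad\rho_\Delta(\M,\bar a;\N,\bar b)<\e.
\]
\end{defn}

If $\Delta$ is regular with constant $\e_0$, then $a_\Delta=\rho_\Delta$ wherever $a_\Delta<\e_0$. So a regular system is regular at every separable model.

The functions $\rho_\Delta$ and $a_\Delta$ need not be continuous in the tuples, so we smooth them.

\begin{defn}
For $\bar a\in\M^n$ and $\bar b\in\N^n$, let
\[
\hr(\M,\bar a;\N,\bar b)=1\downarrow\inf_{\bar a',\bar b'}\big[2^nd(\bar a,\bar a')+2^nd(\bar b,\bar b')+\rho_\Delta(\M,\bar a';\N,\bar b')\big].
\]
Define $\ha$ in the same way from $a_\Delta$.
\end{defn}

Clearly $\ha\le\hr$, and both are symmetric and $2^n$-Lipschitz in each of the two tuples.

\begin{lem}\label{lem:cont}
Fix $n<\omega$ and $\e>0$. All tuples below have length $n$.
\begin{enumerate}
\item There is a $\delta>0$ such that if $\hr(\N,\bar b;\Pf,\bar c)<\delta$, then
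\[
|\hr(\M,\bar a;\N,\bar b)-\hr(\M,\bar a;\Pf,\bar c)|\le\e\quad\text{for all }(\M,\bar a).
\]
\item If $\Delta$ is regular at $\M$, then there is a $\delta>0$ such that for separable $\N$, $\ha(\M,\bar a;\N,\bar b)<\delta$ implies $\hr(\M,\bar a;\N,\bar b)<\e$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i):} Let $\eta=2^{-n-1}\e$, take $\gamma$ from Fact~\ref{fact:basic}(ii), and let $\delta=\min(\gamma,\e/2,1)$. By hypothesis there are a correlation $S$ between $\N$ and $\Pf$ and $(\bar b_1,\bar c_1)\in S$ with
\[
2^nd(\bar b,\bar b_1)+2^nd(\bar c,\bar c_1)+\dis_\Delta(S)<\delta.
\]
Let $R$ be any correlation between $\M$ and $\N$, and let $(\bar a',\bar b')\in R$. Choose $\bar c'$ with $(\bar b',\bar c')\in S$. Then $d(\bar c_1,\bar c')\le d(\bar b_1,\bar b')+\eta$, and so
\[
d(\bar c,\bar c')\le d(\bar c,\bar c_1)+d(\bar b_1,\bar b)+d(\bar b,\bar b')+\eta.
\]
The correlation $S\circ R$ therefore shows that
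\[
\hr(\M,\bar a;\Pf,\bar c)\le 2^nd(\bar a,\bar a')+2^nd(\bar b,\bar b')+\dis_\Delta(R)+\delta+2^n\eta.
\]
Hence $\hr(\M,\bar a;\Pf,\bar c)\le\hr(\M,\bar a;\N,\bar b)+\e$. The other inequality is symmetric.

\emph{(ii):} Take the $\delta$ that regularity at $\M$ provides for $\e/2$, and decrease it so that $\delta\le(\e/2)\downarrow1$.
\end{proof}

\section{Back-and-Forth with Corrections}

No regularity is assumed in this section. We fix $\M$ and $\N$ and omit them from the notation when possible.

\begin{defn}
A \emph{gauge} is a function $F\colon\bigcup_n(\M^n\times\N^n)\to[0,1]$ which on $\M^n\times\N^n$ is $2^n$-Lipschitz in each of the two tuples.

For $\bar a\in\M^n$ and $\bar b\in\N^n$, let $\err(\bar a,\bar b)$ be the largest of the finitely many numbers
\[
1\downarrow|\varphi_k^\M(a_{i_1},\dots,a_{i_l})-\varphi_k^\N(b_{i_1},\dots,b_{i_l})|\qquad(k,i_1,\dots,i_l<n),
\]
or $0$ if $n=0$. For a gauge $F$, let
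\begin{align*}
F^+(\bar a,\bar b)&=\err(\bar a,\bar b)\uparrow\sup_{c\in\M}\inf_{e\in\N}F(\bar ac,\bar be)\uparrow\sup_{e\in\N}\inf_{c\in\M}F(\bar ac,\bar be),\\
\Gamma F(\bar a,\bar b)&=\inf_{\bar a',\bar b'}\big[2^nd(\bar a,\bar a')+2^nd(\bar b,\bar b')+F^+(\bar a',\bar b')\big].
\end{align*}
We call $F$ a \emph{back-and-forth gauge} if $\Gamma F\le F$. Finally, let $h_0=0$, $h_{\alpha+1}=\Gamma h_\alpha$, and $h_\lambda=\sup_{\alpha<\lambda}h_\alpha$ for limit $\lambda$.
\end{defn}

Note that $F^+$ is uniformly continuous on each $\M^n\times\N^n$, so all the suprema and infima above may be taken over dense subsets. Also, $\Gamma$ is monotone and takes gauges to gauges. By induction, every $h_\alpha$ is a gauge and $h_\alpha\le F$ for every back-and-forth gauge $F$.

\begin{lem}\label{lem:gauges}
$\ha$ and $\hr$ are back-and-forth gauges. In particular $h_\alpha\le\ha\le\hr$ for every $\alpha$.
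\end{lem}

\begin{proof}
Let $R$ be an almost correlation with $(\bar a',\bar b')\in R$. Clearly $\err(\bar a',\bar b')\le\dis_\Delta(R)$. For $c\in\M$ and $(c_1,e)\in R$ we have
\[
\ha(\bar a'c,\bar b'e)\le2^{n+1}d(c,c_1)+\dis_\Delta(R),
\]
and $c_1$ can be taken arbitrarily close to $c$. By symmetry, $\ha^+(\bar a',\bar b')\le\dis_\Delta(R)$. Since also $\Gamma\ha\le1$, we get $\Gamma\ha\le\ha$. The same argument with correlations applies to $\hr$.
\end{proof}

Now suppose that $\M,\N\in\Mod(T)$, with tail-dense sequences $(u_i)$ and $(v_i)$. We call a tuple \emph{listed} if its entries are terms of the relevant sequence. We identify listed tuples with tuples of indices.

\begin{defn}
A \emph{position of length $j$} is a triple $(\bar a,\bar b,t)$, where $\bar a\in\M^j$ and $\bar b\in\N^j$ are listed and $t\in(0,1]$ is rational. A position $(\bar a'c,\bar b'e,t')$ of length $j+1$ \emph{follows} $(\bar a,\bar b,t)$ if
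\begin{itemize}
\item $2^jd(\bar a,\bar a')+2^jd(\bar b,\bar b')<t-t'$,
\item $\err(\bar a',\bar b')<t'$, and
\item $c=u_i$ in case $j=2i$, and $e=v_i$ in case $j=2i+1$.
\end{itemize}
Let $\Tr(\M,\bar a;\N,\bar b;t)$ be the countable tree of finite sequences of positions that start with $(\bar a,\bar b,t)$ and in which each position follows the previous one.
\end{defn}

The rank of a tree is the rank of its root. Ill-founded trees have rank $\infty$.

\begin{lem}\label{lem:tree}
Let $(\bar a,\bar b,t)$ be a position and let $\Tr=\Tr(\M,\bar a;\N,\bar b;t)$.
\begin{enumerate}
\item If $h_\alpha(\bar a,\bar b)<t$, then $\Tr$ has rank at least $\alpha$.
\item If $\Tr$ is ill-founded, then $\ha(\bar a,\bar b)\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ be the length of the position.

\emph{(i):} We use induction on $\alpha$. The zero and limit cases are clear. If $h_{\alpha+1}(\bar a,\bar b)<t$, then there are listed $\bar a',\bar b'$ and a rational $t'$ with
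\[
h_\alpha^+(\bar a',\bar b')<t'<t-2^nd(\bar a,\bar a')-2^nd(\bar b,\bar b').
\]
One of $c$ and $e$ is prescribed by the parity of $n$. By the definition of $h_\alpha^+$, we can choose a listed value for the other so that $h_\alpha(\bar a'c,\bar b'e)<t'$. Then $(\bar a'c,\bar b'e,t')$ follows $(\bar a,\bar b,t)$, and its tree has rank at least $\alpha$.

\emph{(ii):} Let $(\bar a^j,\bar b^j,t_j)_{j\ge n}$ be a branch. The $t_j$ decrease to some $t_\infty\ge0$. At step $j$ the two tuples move by a total of less than $2^{-j}(t_j-t_{j+1})$. So each coordinate converges, say $a^j_i\to a^\infty_i$ and $b^j_i\to b^\infty_i$, and for all $j\ge n$,
\begin{equation}\label{eq:move}
d(\bar a^j,\bar a^\infty\rest j)+d(\bar b^j,\bar b^\infty\rest j)\le2^{-j}(t_j-t_\infty).
\end{equation}
In particular $d(a^\infty_{2i},u_i)\to0$ and $d(b^\infty_{2i+1},v_i)\to0$. By tail-density, $R=\{(a^\infty_i,b^\infty_i):i<\omega\}$ is an almost correlation.

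Fix $k$ and indices $i_1,\dots,i_l$. For all large $j$, the values of $\varphi_k$ on these coordinates of $\bar a^{j}$ and of $\bar b^{j}$ differ by less than $t_{j}$. Passing to the limit gives $\dis_\Delta(R)\le t_\infty$. Together with \eqref{eq:move} for $j=n$, this yields $\ha(\bar a,\bar b)\le(t-t_\infty)+t_\infty=t$.
\end{proof}

\begin{prop}\label{prop:limit}
If $\M$ and $\N$ are separable, then $h_{\omega_1}=\ha$. Hence $\ha$ is the least back-and-forth gauge. Moreover, for each $q\le1$ the set $\{(\M,\N)\in\Mod(T)^2:a_\Delta(\M,\N)<q\}$ is analytic.
\end{prop}

\begin{proof}
A countable tree of rank at least $\omega_1$ is ill-founded. So Lemmas~\ref{lem:gauges} and~\ref{lem:tree} give $h_{\omega_1}=\ha$ on listed tuples, and hence everywhere by continuity. They also show that $a_\Delta(\M,\N)<q$ if and only if $\Tr(\M,\varnothing;\N,\varnothing;t)$ is ill-founded for some rational $t\in(0,q)$. This tree is a Borel function of the two codes.
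\end{proof}

Next we keep $\M\in\Mod(T)$ fixed and let $\N$ vary. Let $D$ be the set of listed elements of $\M$. Suppose that a gauge $F$ is given for each $\N$. We say that $F$ is \emph{definable in rank $\beta$ on $n$-tuples} if for each $\bar a\in\M^n$ there is a $2^n$-Lipschitz, $[0,1]$-valued $\Lom$-formula $F_{\bar a}(\bar y)$ of quantifier rank at most $\beta$ such that $F_{\bar a}^\N(\bar b)=F(\bar a,\bar b)$ for all $\N$ and $\bar b$.

\begin{lem}\label{lem:def}
If $F$ is definable in rank $\beta\ge\omega$ on $(n+1)$-tuples, then $\Gamma F$ is definable in rank $\beta+n+1$ on $n$-tuples. For countable $\alpha$, $h_\alpha$ is definable in rank $\omega\cdot(1+\alpha)$ on tuples of every length.
\end{lem}

\begin{proof}
For fixed $\bar a'$, $\err(\bar a',\bar y')$ is a first-order formula. Put
\begin{align*}
F^+_{\bar a'}(\bar y')&=\err(\bar a',\bar y')\uparrow\sup_{c\in D}\inf_zF_{\bar a'c}(\bar y',z)\uparrow\sup_z\inf_{c\in D}F_{\bar a'c}(\bar y',z),\\
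(\Gamma F)_{\bar a}(\bar y)&=\inf_{\bar a'\in D^n}\inf_{\bar y'}\Big(1\downarrow\big[2^nd(\bar a,\bar a')+2^nd(\bar y,\bar y')+F^+_{\bar a'}(\bar y')\big]\Big).
\end{align*}
Each countable supremum or infimum is applied to formulas with a common bound and Lipschitz constant. The second statement follows by induction on $\alpha$.
\end{proof}

\section{Scott Sentences for Regular Distortion Systems}\label{sec:Scott}

Fix $\M\in\Mod(T)$ and assume that $\Delta$ is regular at $\M$. Fix a real $x$ such that the following are $\Delta^1_1(x)$: the code $\M$, the set $\Mod(T)$, and the map sending a code to the values of the $\varphi_k$ on its listed tuples. Such an $x$ exists because this set and this map are Borel. If $\Lc$, $T$, and $(\varphi_k)$ are computably presented, one can take $x$ to be the code $\M$ itself. Let
\[
\kappa=\omega_1^x
\]
be the least ordinal not computable from $x$. We have $\omega\cdot(1+\kappa)=\kappa$, so $h_\kappa$ is definable in rank $\kappa$. We will use Spector's boundedness theorem (see \cite[Sec.~4A]{Mos}).

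\begin{fact}\label{fact:bdd}
The ranks of the members of a $\Sigma^1_1(x)$ set of well-founded trees on $\omega$ are bounded below $\omega_1^x$.
\end{fact}

The next lemma is the key step. It says that on the class of $\M$, whatever $h_\kappa$ promises is achieved in some arbitrarily close structure.

\begin{lem}\label{lem:reflect}
Let $\N$ be separable with $\rho_\Delta(\M,\N)=0$, and suppose that $h_\kappa(\M,\bar c;\N,\bar b)<t\le1$. For every $\delta>0$ there are a separable $\Pf$ and a tuple $\bar p$ in $\Pf$ such that
\[
\hr(\N,\bar b;\Pf,\bar p)<\delta\quad\text{and}\quad\ha(\M,\bar c;\Pf,\bar p)<t.
\]
\end{lem}

\begin{proof}
Let $n=|\bar c|$, and choose a code for $\N$ in which $\bar b$ is listed. By continuity there are $\bar c_0\in D^n$ and a rational $t_0$ with
\[
h_\kappa(\M,\bar c_0;\N,\bar b)<t_0\quad\text{and}\quad t_0+2^nd(\bar c,\bar c_0)<t.
\]
By the two parts of Lemma~\ref{lem:cont}, there is a positive rational $\gamma<(\delta/2)\downarrow1$ such that for all $\bar c_1\in\M^n$ and all separable $(\Pf,\bar p)$,
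\begin{equation}\label{eq:gamma}
\ha(\M,\bar c_1;\Pf,\bar p)\le\gamma\quad\Longrightarrow\quad\hr(\N,\bar b;\Pf,\bar p)\le\hr(\N,\bar b;\M,\bar c_1)+\delta/2.
\end{equation}
Since $\rho_\Delta(\M,\N)=0$, there is a $\bar c_1\in\M^n$ with $\hr(\M,\bar c_1;\N,\bar b)<\gamma$. By continuity we may take $\bar c_1\in D^n$.

Let $\mathcal{A}$ be the set of pairs $(\Pf,\bar p)$, with $\Pf\in\Mod(T)$ and $\bar p$ listed, such that $\Tr(\M,\bar c_1;\Pf,\bar p;\gamma)$ is ill-founded. Our trees are arithmetical in the values of $d$ and the $\varphi_k$ on listed tuples, so $\mathcal{A}$ is $\Sigma^1_1(x)$. By Lemmas~\ref{lem:gauges} and~\ref{lem:tree}(i), $(\N,\bar b)\in\mathcal{A}$.

Now consider the $\Sigma^1_1(x)$ set of trees
\[
\{\Tr(\M,\bar c_0;\Pf,\bar p;t_0):(\Pf,\bar p)\in\mathcal{A}\}.
\]
By Lemma~\ref{lem:tree}(i), the tree coming from $(\N,\bar b)$ has rank at least $\kappa$. So by Fact~\ref{fact:bdd}, the tree coming from some $(\Pf,\bar p)\in\mathcal{A}$ is ill-founded. For this pair, Lemma~\ref{lem:tree}(ii) gives both $\ha(\M,\bar c_0;\Pf,\bar p)\le t_0$ and $\ha(\M,\bar c_1;\Pf,\bar p)\le\gamma$. The first inequality implies $\ha(\M,\bar c;\Pf,\bar p)<t$. The second, with \eqref{eq:gamma}, implies $\hr(\N,\bar b;\Pf,\bar p)<\gamma+\delta/2<\delta$.
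\end{proof}

\begin{lem}\label{lem:transfer}
For every $n<\omega$ and $\e>0$ there is a $\delta>0$ with the following property. If $\N$ is separable, $\rho_\Delta(\M,\N)=0$, $\bar c\in\M^n$, $\bar b\in\N^n$, and $h_\kappa(\M,\bar c;\N,\bar b)<\delta$, then
\[
|\hr(\M,\bar a;\M,\bar c)-\hr(\M,\bar a;\N,\bar b)|\le\e\quad\text{for all }\bar a\in\M^n.
\]
\end{lem}

\begin{proof}
Let $\delta_1$ be given by Lemma~\ref{lem:cont}(i) for $\e/2$, and let $\delta\le1$ be given by Lemma~\ref{lem:cont}(ii) for $\delta_1$. Lemma~\ref{lem:reflect} provides $(\Pf,\bar p)$ with $\hr(\N,\bar b;\Pf,\bar p)<\delta_1$ and $\ha(\M,\bar c;\Pf,\bar p)<\delta$, whence $\hr(\M,\bar c;\Pf,\bar p)<\delta_1$. So both numbers in the statement are within $\e/2$ of $\hr(\M,\bar a;\Pf,\bar p)$.
\end{proof}

The numbers $\hr(\M,\bar a;\M,\bar c)$ depend on $\M$ alone, so we are free to use them as constants in formulas.

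\begin{defn}
For any $\N$, $\bar a\in\M^n$, and $\bar b\in\N^n$, let
\[
G(\bar a,\bar b)=\sup_{m<\omega}\ \inf_{\bar c,\bar b'}\Big(1\downarrow\big[\hr(\M,\bar a;\M,\bar c)+m\,h_\kappa(\M,\bar c;\N,\bar b')+2^nd(\bar b,\bar b')\big]\Big),
\]
where $\bar c$ ranges over $\M^n$ and $\bar b'$ over $\N^n$.
\end{defn}

$G$ is a gauge. Since $\bar c$ may be restricted to $D^n$, it is definable in rank $\kappa+n$ on $n$-tuples.

\begin{prop}\label{prop:G}
If $\N$ is separable and $\rho_\Delta(\M,\N)=0$, then $G=\hr$.
\end{prop}

\begin{proof}
Fix $\bar a$ and $\bar b$ of length $n$ and $\e>0$, and take $\delta$ from Lemma~\ref{lem:transfer}. Write $r=\hr(\M,\bar a;\N,\bar b)$.

Given $m$, choose $\bar c$ with $\hr(\M,\bar c;\N,\bar b)<\delta\downarrow\frac{\e}{m+1}$. The same bound holds for $h_\kappa(\M,\bar c;\N,\bar b)$ by Lemma~\ref{lem:gauges}. With this $\bar c$ and with $\bar b'=\bar b$, the square bracket in the definition of $G$ is at most $r+2\e$. So $G(\bar a,\bar b)\le r+2\e$.

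Conversely, take $m>1/\delta$ and any $\bar c$ and $\bar b'$. If $h_\kappa(\M,\bar c;\N,\bar b')\ge\delta$, then the bracket exceeds $1\ge r$. Otherwise, Lemma~\ref{lem:transfer} shows that it is at least
\[
\hr(\M,\bar a;\N,\bar b')-\e+2^nd(\bar b,\bar b')\ge r-\e.
\]
So $G(\bar a,\bar b)\ge r-\e$.
\end{proof}

Our Scott sentence says that $G$ is a back-and-forth gauge which vanishes on the empty tuples:
\[
\sigma_\M=G_\varnothing\uparrow\sup_{n<\omega}\ \sup_{\bar a\in D^n}\ \sup_{y_0,\dots,y_{n-1}}\big((\Gamma G)_{\bar a}(\bar y)-G_{\bar a}(\bar y)\big).
\]

\begin{thm}\label{thm:main}
Let $\Delta$ be a distortion system for $T$ and let $\M\models T$ be separable. Assume that $\Delta$ is regular, or merely regular at $\M$. Then $\sigma_\M$ is an $\Lom$-sentence of quantifier rank at most $\omega_1^x+\omega$, and for every separable $\N\models T$,
\[
\N\models\sigma_\M\le0\quad\Longleftrightarrow\quad\rho_\Delta(\M,\N)=0.
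\]
In particular, $\{\N\in\Mod(T):\rho_\Delta(\M,\N)=0\}$ is Borel.
\end{thm}

\begin{proof}
The bound on the rank follows from Lemma~\ref{lem:def}.

$(\Leftarrow)$: By Proposition~\ref{prop:G}, $G=\hr$. This is a back-and-forth gauge by Lemma~\ref{lem:gauges}, and it vanishes on the empty tuples.

$(\Rightarrow)$: We have $\Gamma G\le G$ whenever the first argument is listed, and hence everywhere by continuity. So $\ha\le G$ by Proposition~\ref{prop:limit}. Since $G_\varnothing^\N=0$, we get $a_\Delta(\M,\N)=0$. Regularity at $\M$, with $n=0$, now gives $\rho_\Delta(\M,\N)=0$.
\end{proof}

The bound cannot be lowered to $\omega_1^x$, even for isomorphism of countable structures. Harrison's computable linear order \cite{Har} agrees with the ordinal $\omega_1^{\mathrm{CK}}$ on all sentences of quantifier rank at most $\omega_1^{\mathrm{CK}}$.

For regular systems we also get a substitute for \cite[Cor.~3.5]{Han}, together with a bound on where the hierarchy closes.

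\begin{cor}
Let $\Delta$ be regular with constant $\e_0$, and let $\N$ be separable. Then $\e_0\downarrow h_{\omega_1}=\e_0\downarrow\hr$. If $\rho_\Delta(\M,\N)=0$, then already $\e_0\downarrow h_\kappa=\e_0\downarrow\hr$.
\end{cor}

\begin{proof}
By regularity, $\ha=\hr$ wherever $\ha<\e_0$. So the first statement follows from Proposition~\ref{prop:limit}. For the second, suppose that $h_\kappa(\M,\bar c;\N,\bar b)<t<\e_0$. Lemma~\ref{lem:reflect} gives $(\Pf,\bar p)$ with $\hr(\M,\bar c;\Pf,\bar p)<t$ and with $\hr(\N,\bar b;\Pf,\bar p)$ as small as we like. By Lemma~\ref{lem:cont}(i), $\hr(\M,\bar c;\N,\bar b)\le t$.
\end{proof}

\subsection{Lipschitz Scott Sentences}

If we give up the bound on the rank, we can make the value of the sentence a lower bound for the distance. The proof is a metric version of the usual argument for invariant separation of analytic sets. It uses three known results.

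\begin{fact}\label{fact:sep}\hfill
\begin{enumerate}
\item \textup{(Lusin; \cite[14.7]{Kec})} Disjoint analytic sets can be separated by a Borel set.
\item \textup{(Novikov; \cite[28.5]{Kec})} If analytic sets $A_n$ have empty intersection, then so do some Borel sets $B_n\supseteq A_n$.
\item \textup{(\cite[Thm.~1.4]{MSA})} Every bounded, isomorphism-invariant Borel function on the space of codes for $\Lc$-structures is the value of an $\Lom$-sentence.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:Lip}
Let $\Delta$ be a regular distortion system for $T$ and let $\M\models T$ be separable. There is an $\Lom$-sentence $\tau_\M\ge0$ such that for all separable $\N,\Pf\models T$,
\[
\tau_\M^\N=0\iff\rho_\Delta(\M,\N)=0,\qquad\text{and}\qquad|\tau_\M^\N-\tau_\M^\Pf|\le\rho_\Delta(\N,\Pf).
\]
\end{thm}

\begin{proof}
Let $\rho_0=\e_0\downarrow\rho_\Delta=\e_0\downarrow a_\Delta$. This is a pseudo-metric on $\Mod(T)$, and each set $\{\rho_0<q\}$ is analytic by Proposition~\ref{prop:limit}. The class $E=\{\N:\rho_0(\M,\N)=0\}$ is Borel by Theorem~\ref{thm:main}. Apply Fact~\ref{fact:sep}(ii) to the sets $\{\N:\rho_0(\M,\N)<2^{-n}\e_0\}\setminus E$ and take complements in $\Mod(T)\setminus E$. We get Borel sets $C_n$, with union $\Mod(T)\setminus E$, such that $\rho_0(\M,\cdot)\ge2^{-n}\e_0$ on $C_n$. Let
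\[
\ell(\N)=0\uparrow\sup\{2^{-n}\e_0-\rho_0(\N,\Pf):n<\omega,\ \Pf\in C_n\}.
\]
Then $\ell$ is $1$-Lipschitz for $\rho_0$ and positive outside $E$. Moreover $\ell\le\rho_0(\M,\cdot)$, and each set $\{\ell>q\}$ is analytic.

We define $1$-Lipschitz functions $f_j$ with $\ell\le f_j\le\e_0$ and with each $\{f_j<q\}$ analytic, starting from $f_0=\rho_0(\M,\cdot)$. Given $f_j$, choose for each rational $q\in(0,\e_0)$ a Borel set $B_q$ containing $\{\ell>q\}$ and disjoint from $\{f_j<q\}$. The function $g_j(\N)=0\uparrow\sup\{q:\N\in B_q\}$ is Borel, and $\ell\le g_j\le f_j$. Put
\[
f_{j+1}(\N)=\inf_\Pf\big[g_j(\Pf)+\rho_0(\N,\Pf)\big].
\]
Since $\ell$ is $1$-Lipschitz, we have $\ell\le f_{j+1}\le g_j$, and the induction continues.

Now $g=\inf_jg_j=\inf_jf_j$ is both Borel and $1$-Lipschitz. It satisfies $\ell\le g\le f_0$, so its zero set is $E$. Extend $g$ by the value $1$ outside $\Mod(T)$ and apply Fact~\ref{fact:sep}(iii).
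\end{proof}

\section{A Regular Distortion System Beyond Weak Moduli}

From now on $T$ is empty, and $\Lc$ consists of the metric and one $[0,1]$-valued, $1$-Lipschitz unary predicate $U$. This is the setting of \cite[Sec.~5]{Han}, from which we also borrow the device of absorbing a summand into an infinite disjoint union.

\begin{defn}
Let $\IU$ be the distortion system generated by $\frac12d(x,y)$ and the formulas $nU(x)$, $n<\omega$. Let $\RU$ be generated by these together with the formulas $nU(x)U(y)d(x,y)$, $n<\omega$. For a relation $R$, let
\[
\md(R)=\sup\{|d(a,a')-d(b,b')|:(a,b),(a',b')\in R\}.
\]
\end{defn}

$\IU$ is Hanson's example of an irregular system. By Fact~\ref{fact:basic}(iii), an almost correlation $R$ has finite $\IU$-distortion exactly when it preserves $U$. It has finite $\RU$-distortion exactly when it also preserves distances between points with $U>0$. In both cases a finite distortion equals $\frac12\md(R)$.

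\begin{prop}
$\RU$ is regular.
\end{prop}

\begin{proof}
Let $R$ be an almost correlation between $\M$ and $\N$ of finite distortion, and let $\delta>0$. We may assume that $R$ is closed. Let $M_+$ and $N_+$ be the closures of the open set $\{U>0\}$ in $\M$ and in $\N$. Since $R$ restricts to an isometry between dense subsets of $M_+$ and $N_+$, it contains a bijection between $M_+$ and $N_+$.

For each $a'\in\M\setminus M_+$, choose $(a,b)\in R$ with $a\notin M_+$ and $d(a,a')<\delta$, and add the pair $(a',b)$. Do the same for the points of $\N\setminus N_+$. The result is a correlation $S\supseteq R$. The predicate $U$ vanishes on both members of each new pair, and $\md(S)\le\md(R)+2\delta$. So $\dis_\RU(S)\le\dis_\RU(R)+\delta$.
\end{proof}

The following construction is used here and in the next section.

\begin{defn}
In a disjoint union $\bigsqcup_i\X_i$ of structures, points of different summands are at distance $1$. We write $\X^{(\omega)}$ for the disjoint union of $\omega$ copies of $\X$, and $\lambda\X$ for $\X$ with both $d$ and $U$ multiplied by $\lambda$.

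The \emph{block} $\langle\X_0,\X_1,\dots\rangle$ is the union of the \emph{clusters} $2^{-i-2}\X_i$, with points of different clusters at distance $\frac12$. We put
\[
\frk{B}(\Z)=\langle\Z,\Z,\dots\rangle,\qquad\frk{A}_K(\Z,\X)=\langle\underbrace{\Z,\dots,\Z}_{K},\X,\X,\dots\rangle.
\]
\end{defn}

\begin{lem}\label{lem:blocks}
Suppose that $\Z$ has an isolated point at which $U=0$. Let $\M$ and $\N$ be disjoint unions of blocks. Suppose that $\frk{B}(\Z)$ is a block of $\M$ and that every block of $\N$ has a cluster on which $U$ has no zero. Then every $U$-preserving almost correlation $R$ between $\M$ and $\N$ has $\md(R)\ge\frac14$.
\end{lem}

\begin{proof}
Two points are at distance at most $\frac14$, exactly $\frac12$, or exactly $1$, according as they lie in the same cluster, in different clusters of one block, or in different blocks. If $\md(R)<\frac14$, then $R$ preserves these three cases. Clusters are open, so $R$ induces compatible bijections between the blocks and between the clusters of $\M$ and $\N$. Some cluster of $\frk{B}(\Z)$ is thus matched with a cluster on which $U$ has no zero. But the former has an isolated zero of $U$, which must belong to the domain of $R$. This is a contradiction.
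\end{proof}

We recall the relevant definitions from \cite{MSA} and \cite[Sec.~3]{Han}. A \emph{weak modulus} is a function $\Omega\colon[0,\infty)^\omega\to[0,\infty]$ that vanishes at $0$ and is non-decreasing, subadditive, lower semi-continuous, and separately continuous in each argument. A formula $\varphi(x_0,\dots,x_{n-1})$ \emph{respects} $\Omega$ if in every structure
\[
|\varphi(\bar a)-\varphi(\bar b)|\le\Omega(d(a_0,b_0),\dots,d(a_{n-1},b_{n-1}),0,0,\dots).
\]
The fragment $\Lom^{\Delta,\Omega}$ is generated from the $\Delta$-formulas respecting $\Omega$ by $1$-Lipschitz connectives, bounded countable suprema and infima, and quantification of the last variable. The pseudo-metric $r_0^{\Delta,\Omega}(\M,\bar a;\N,\bar b)$ is the supremum of $|\varphi^\M(\bar a)-\varphi^\N(\bar b)|$ over the $\Delta$-formulas respecting $\Omega$. The $r_\alpha^{\Delta,\Omega}$ and $r_\infty^{\Delta,\Omega}$ are obtained from it by the ordinary back-and-forth recursion.

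\begin{thm}\label{thm:no-modulus}
There are separable structures $\M$ and $\N$ with $\rho_\RU(\M,\N)\ge\frac18$ such that for every weak modulus $\Omega$, $r_\infty^{\RU,\Omega}(\M,\N)=0$ and $\M$ and $\N$ agree on all $\Lom^{\RU,\Omega}$-sentences.
\end{thm}

\begin{proof}
Let $\X=\{p_m:m<\omega\}$ and $\Z=\X\cup\{q\}$, with distinct points at distance $1$, $U(p_m)=2^{-m}$, and $U(q)=0$. Let
\[
\N=\bigsqcup_{K<\omega}\frk{A}_K(\Z,\X)^{(\omega)},\qquad\M=\N\sqcup\frk{B}(\Z).
\]
By Lemma~\ref{lem:blocks}, $\rho_\RU(\M,\N)\ge\frac18$.

Fix $\Omega$ and $K$, and put $s=2^{-K-3}$. Choose one copy of $\frk{A}_K(\Z,\X)$ in $\N$, and for $i\ge K$ let $p_{i,m}$ be the points of its $i$th cluster. Adding the missing point $q_i$ to each of these clusters produces a structure isomorphic to $\M$. So we may assume that $\M=\N\cup\{q_i:i\ge K\}$.

\emph{Claim:} $\N\preceq\M$.

\emph{Proof of claim:} Let $\mathcal{U}$ be a non-principal ultrafilter on $\omega$. If $i_n\to\infty$ along $\mathcal{U}$, then $(q_{i_n})_n$ and $(p_{i_n,0})_n$ represent the same point of $\M^\mathcal{U}$. Hence $\M^\mathcal{U}=\N^\mathcal{U}\cup\{q_i:i\ge K\}$. For each $i\ge K$, the ultrapower of the $i$th cluster is an equilateral space, all of whose points have the same distance to any given outside point. It contains infinitely many zeros of $U$ already in $\N^\mathcal{U}$. Choosing, in each such cluster, a bijection between its zeros in $\N^\mathcal{U}$ and its zeros in $\M^\mathcal{U}$ gives an isomorphism $\N^\mathcal{U}\cong\M^\mathcal{U}$ fixing $\N$. This proves the claim.

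Form an auxiliary structure $\M'\supseteq\M$ by adding a point $q_{i,m}$ for each $i\ge K$ and $m<\omega$. We set $U(q_{i,m})=0$ and $d(q_{i,m},p_{i,m})=U(p_{i,m})$, and $q_{i,m}$ has the same distance as $p_{i,m}$ to every other point. Since $U\le2^{-i-2}$ on the $i$th cluster, $\M'$ is a complete metric space on which $U$ is $1$-Lipschitz. The relation
\[
S=\{(a,a):a\in\M\}\cup\{(q_i,q_{i,m}):i\ge K,\ m<\omega\}
\]
is a correlation between $\M$ and $\M'$ with $\dis_\RU(S)\le s$.

Let $\Omega_l(t)$ be the value of $\Omega$ on the sequence with $t$ in place $l$ and $0$ elsewhere. Call a pair $(\bar a,\bar b)\in\M^n\times\N^n$ \emph{good} if for each $l<n$, either
\begin{itemize}
\item $a_l=b_l$, or
\item $a_l=q_i$ and $b_l=p_{i,m}$ for some $i$ and $m$, and $\Omega_l(U(b_l))\le2^{-l-1}s$.
\end{itemize}
Since $\Omega_l(t)\to0$ as $t\to0$, the good pairs form a back-and-forth system.

Let $(\bar a,\bar b)$ be good and let $\varphi\in\RU$ respect $\Omega$. Define $\bar e$ in $\M'$ by $e_l=a_l$ in the first case above and $e_l=q_{i,m}$ in the second. Both $(\bar a,\bar e)$ and $(\bar b,\bar b)$ lie in $S$. Also, $|\varphi^{\M'}(\bar e)-\varphi^{\M'}(\bar b)|\le s$ by subadditivity of $\Omega$. Thus consecutive terms of
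\[
\varphi^\M(\bar a),\quad\varphi^{\M'}(\bar e),\quad\varphi^{\M'}(\bar b),\quad\varphi^\M(\bar b)
\]
differ by at most $s$. By the claim, the last term is $\varphi^\N(\bar b)$. So $r_0^{\RU,\Omega}\le3s$ on good pairs.

By induction using the back-and-forth property, $r_\alpha^{\RU,\Omega}\le3s$ on good pairs for every $\alpha$. Likewise, the values of any $\Lom^{\RU,\Omega}$-formula on the two halves of a good pair differ by at most $3s$. The empty pair is good and $K$ was arbitrary, so the theorem follows.
\end{proof}

\section{An Irregular Distortion System Without Scott Sentences}

We now show that some hypothesis on $\Delta$ is needed in Theorem~\ref{thm:main}. Fix a $\mathbf{\Sigma}^1_1$-complete set $A\subseteq2^\omega$ that is dense and does not contain the zero sequence $0^\omega$. Let $c(y)=\sum_iy_i3^{-i-1}$. The map $c\colon2^\omega\to[0,1]$ is injective, $c(0^\omega)=0$, and $|c(y)-c(y')|\le2^{-k}$ whenever $y\rest k=y'\rest k$.

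For $s\in2^{<\omega}$, let $[s]$ be the set of extensions of $s$ in $2^\omega$. Choose a closed set $\frk{Y}_s\subseteq[s]\times\omega^\omega$ that projects onto $A\cap[s]$ and such that $w\rest|s|$ is zero for all $(y,w)\in\frk{Y}_s$. Put $U(y,w)=c(y)$, and let the distance between distinct points be $2^{-k}$, where $k$ is the length of their common initial segment in $(2\times\omega)^\omega$. Then $\frk{Y}_s$ is a separable structure of diameter at most $2^{-|s|}$, on which $U$ has range $c(A\cap[s])$.

All trees below are non-empty. For a tree $V$ on $2\times\omega$, let $p[V]\subseteq2^\omega$ be the projection of its set of branches, and let $V\rest k$ be its set of nodes of length at most $k$.

\begin{defn}
Given a tree $V$ on $2\times\omega$, let $V^*=\{(s,\sigma,\tau):(s,\sigma)\in V,\ \tau\in\omega^{|s|}\}$. The structure $\frk{S}(V)$ consists of
\begin{itemize}
\item a copy of $\frk{Y}_s$ for each node $\nu=(s,\sigma,\tau)$ of $V^*$, whose points have \emph{address} $\nu$, and
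\item a point for each branch $(y,w,w')$ of $V^*$, with that branch as its address and with $U=c(y)$.
\end{itemize}
Points with different addresses are at distance $2^{-k}$, where $k$ is the length of the common initial segment of the addresses.
\end{defn}

This is an ultrametric space on which $U$ is $1$-Lipschitz. It is complete, because a Cauchy sequence whose addresses are not eventually constant converges to a branch. The copies of the $\frk{Y}_s$ form a dense subset, so it is separable, and a code for it can be chosen as a Borel function of $V$. The range of $U$ on $\frk{S}(V)$ is $c(A\cup p[V])$.

\begin{lem}\label{lem:approx}
There is a countable family $\mathcal{C}$ of separable structures, on each of which $U$ has range $c(A)$, such that for every tree $V$ on $2\times\omega$:
\begin{enumerate}
\item $\inf_{\frk{C}\in\mathcal{C}}a_\IU(\frk{S}(V),\frk{C})=0$.
\item If $p[V]\subseteq A$, then $\inf_{\frk{C}\in\mathcal{C}}\rho_\IU(\frk{S}(V),\frk{C})=0$.
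\end{enumerate}
\end{lem}

\begin{proof}
The structure $\frk{S}(V)$ depends only on the isomorphism type of $V^*$ as a tree labelled by first coordinates. Every child of a node of $V^*$ has infinitely many isomorphic siblings. So the type of $(V\rest(k+1))^*$ is determined by the set of pairs (label, type of the subtree above) realized by the children of the root. By induction on $k$, there are only finitely many types of trees $(V\rest k)^*$. Let $\mathcal{C}$ consist of representatives for the structures $\frk{S}(V\rest k)$, over all $V$ and $k$.

Given $V$ and $k$, define $R\subseteq\frk{S}(V)\times\frk{S}(V\rest k)$ as follows. On points whose address has length less than $k$, $R$ is the identity. For each node $\nu$ of length $k$, it relates $a$ to $b$ whenever $b$ has address $\nu$, the address of $a$ extends or equals $\nu$, and $U(a)=U(b)$.

Then $R$ preserves $U$, $\md(R)\le2^{-k}$, and the range of $R$ is all of $\frk{S}(V\rest k)$. For $\nu=(s,\sigma,\tau)$, every value in $c(A\cap[s])$ is taken at address $\nu$. So the domain of $R$ contains every copy of an $\frk{Y}_{s'}$, and is therefore dense. If $p[V]\subseteq A$, it contains the branches as well.
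\end{proof}

\begin{lem}\label{lem:absorb}
Let $\mathcal{D}$ be a countable family of structures and let $\Pf=\bigsqcup_{\frk{D}\in\mathcal{D}}\frk{D}^{(\omega)}$. If $(\X_j)$ is a countable family with $\inf_{\frk{D}\in\mathcal{D}}a_\IU(\X_j,\frk{D})=0$ for each $j$, then $a_\IU(\Pf\sqcup\bigsqcup_j\X_j,\Pf)=0$. The same holds for $\rho_\IU$.
\end{lem}

\begin{proof}
Given $\e>0$, match each $\X_j$ with some $\frk{D}_j\in\mathcal{D}$ with distortion less than $\e$, and match $\Pf$ with itself by the identity. The union of these relations has distortion at most $\e$, and $\Pf\sqcup\bigsqcup_j\frk{D}_j\cong\Pf$.
\end{proof}

\begin{thm}\label{thm:irreg}\hfill
\begin{enumerate}
\item There is a separable $\M$ such that $\{\N\in\Mod(\varnothing):\rho_\IU(\M,\N)=0\}$ is $\mathbf{\Pi}^1_2$-hard under Borel reductions. In particular this class is neither analytic nor coanalytic, and no $\Lom$-sentence defines it.
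\item There is a separable $\M$ such that $\{\N\in\Mod(\varnothing):a_\IU(\M,\N)=0\}$ is $\mathbf{\Sigma}^1_1$-complete under Borel reductions.
\item There are separable $\M$, $\N$, and $\Pf$ with $a_\IU(\M,\N)=a_\IU(\N,\Pf)=0$ and $a_\IU(\M,\Pf)\ge\frac18$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{(i):} Let $\M=\bigsqcup_{\frk{C}\in\mathcal{C}}\frk{C}^{(\omega)}$ and $\N_V=\M\sqcup\frk{S}(V)$. If $p[V]\subseteq A$, then $\rho_\IU(\M,\N_V)=0$ by Lemmas~\ref{lem:approx} and~\ref{lem:absorb}. Otherwise $U$ takes a value in $\N_V$ that it does not take in $\M$, so $\rho_\IU(\M,\N_V)=\infty$.

It remains to recall why the condition $p[V]\subseteq A$ is $\mathbf{\Pi}^1_2$-hard. Write a given $\mathbf{\Pi}^1_2$ subset of $2^\omega$ as $Q=\{z:(\forall v\in2^\omega)\,(z,v)\in E\}$ with $E$ analytic. Choose a continuous $f\colon2^\omega\times2^\omega\to2^\omega$ with $E=f^{-1}(A)$. The tree
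\[
V_z=\{(s,0^{|s|}):[s]\cap f(\{z\}\times2^\omega)\neq\varnothing\}
\]
is a Borel function of $z$, and $p[V_z]$ is the compact set $f(\{z\}\times2^\omega)$. So $z\in Q$ if and only if $p[V_z]\subseteq A$.

\emph{(ii) and (iii):} Let $\Z=\frk{Y}_\varnothing\sqcup\{q\}$ with $U(q)=0$. For a tree $W$ on $\omega$, let $\X_W=\frk{S}(\{(0^{|\sigma|},\sigma):\sigma\in W\})$. The range of $U$ on $\X_W$ is $c(A)\cup\{0\}$ if $W$ is ill-founded, and $c(A)$ if not. Its range on $\Z$ is $c(A)\cup\{0\}$. Put
\begin{gather*}
\Pf=\bigsqcup_{K<\omega,\ \frk{C}\in\mathcal{C}}\frk{A}_K(\Z,\frk{C})^{(\omega)},\qquad\M=\Pf\sqcup\frk{B}(\Z),\\
\N_W=\Pf\sqcup\bigsqcup_{K<\omega}\frk{A}_K(\Z,\X_W)^{(\omega)}.
\end{gather*}
Working cluster by cluster, we see that $a_\IU(\frk{A}_K(\Z,\X_W),\frk{A}_K(\Z,\frk{C}))\le a_\IU(\X_W,\frk{C})$. So Lemmas~\ref{lem:approx} and~\ref{lem:absorb} give
\begin{equation}\label{eq:NP}
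a_\IU(\N_W,\Pf)=0\quad\text{for every }W.
\end{equation}
Since $0\notin c(A)$, Lemma~\ref{lem:blocks} gives $a_\IU(\M,\Pf)\ge\frac18$. It also gives $a_\IU(\M,\N_W)\ge\frac18$ whenever $W$ is well-founded.

Suppose now that $W$ is ill-founded, and fix $K$. Relate $\frk{B}(\Z)$ to $\frk{A}_K(\Z,\X_W)$ by the identity on the clusters with index $i<K$. On each cluster with index $i\ge K$, relate all pairs of points with the same value of $U$. Since $U$ has the same range on $\Z$ and on $\X_W$, this is a correlation, and its distortion is at most $2^{-K-3}$. Taking its union with the almost correlations provided by \eqref{eq:NP}, we get
\[
a_\IU\big(\Pf\sqcup\frk{B}(\Z),\ \N_W\sqcup\frk{A}_K(\Z,\X_W)\big)\le2^{-K-3}.
\]
The first structure is $\M$ and the second is isomorphic to $\N_W$. As $K$ was arbitrary, $a_\IU(\M,\N_W)=0$.

Thus the Borel map $W\mapsto\N_W$ reduces ill-foundedness to the class in (ii). That class is analytic by Proposition~\ref{prop:limit}, which proves (ii). For (iii), take $\N=\N_W$ with $W$ ill-founded.
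\end{proof}

By Proposition~\ref{prop:limit}, the complexity in (ii) is the largest possible for any distortion system. For (i) we do not know the optimal statement. Being a correlation is a $\mathbf{\Pi}^1_2$ property of a closed relation, so the classes of $\rho_\Delta=0$ are always $\mathbf{\Sigma}^1_3$.

\begin{quest}
Are there a distortion system $\Delta$ and a separable model $\M$ for which $\{\N\in\Mod(T):\rho_\Delta(\M,\N)=0\}$ is $\mathbf{\Sigma}^1_3$-complete?
\end{quest}

\end{document}
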